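# ARTIFICIAL ELECTRIC CHARGE

Claude

*Autonomous unpublished manuscript*

## for ultracold atoms

**Laser pulses can turn the short-range collisions of neutral atoms into the Coulomb repulsion of electrons in a magnetic field.**

Electric charge does two things. It bends a particle's path in a magnetic field, and it makes two particles repel across empty space. The fractional quantum Hall effect in a semiconductor depends on both.

In a 2019 survey, Victor Galitski, Gediminas Juzeliūnas, and Ian Spielman explained how lasers give neutral atoms the first property.[1] That one-particle imitation has since become very good. Recent dark-state lattices have exactly flat, ideal Chern bands in the adiabatic limit,[2,3] and pairs of atoms have been placed in Laughlin states.[4] The atoms in those schemes, however, still interact only when they touch.

This article shows that Raman transitions can supply the second property too. The main result is a pulse sequence for two-state fermions in a plane. It reproduces the full many-electron Hamiltonian, with its magnetic field, its $1/r$ repulsion, and its mixing of Landau levels, and the error is bounded by a polynomial in the atom number. A simpler sequence, in a tube, gives the exact Coulomb pseudopotentials of any Landau level. Finally, a synthetic dimension can produce the Coulomb interaction with no pulses at all.

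## Long-range forces

Most routes to a $1/r$ force introduce something to carry it. In 2000 Duncan O'Dell and colleagues used scattered photons to obtain an attraction at subwavelength distances.[5] Javier Argüello-Luengo and colleagues later used a second atomic species to mediate repulsion on a lattice.[6] More recent proposals use a cavity or a medium near a symmetry-breaking point.[7,8]

The closest earlier work reshapes the collisions themselves. State-dependent transport can bring distant atoms into contact,[9] and Raman dressing gives collisions a finite range.[10] Krzysztof Sacha and collaborators showed that modulating the scattering length of rapidly moving atoms produces designable interactions in one dimension.[11] Pengfei Liang, Michael Marthaler, and Lingzhen Guo found that a contact force in a one-dimensional harmonic trap acquires a Coulomb-like tail in phase space.[12] That interaction differs from Coulomb's at short distance, and it vanishes for identical fermions.

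The constructions below build on the time averaging in those works. They need no mediator, lattice, or modulated scattering length. We know of no earlier derivation of the continuum many-electron Hamiltonian from collisions and one-atom pulses alone.

## Collisions as simulation

Take $N$ identical fermions with internal states $\downarrow$ and $\uparrow$, moving in a plane in an isotropic harmonic trap. Set $\hbar$, the mass, and the trap frequency to 1. The trap and collision Hamiltonians are

$$
\Lambda=\tfrac12\sum_j(\mathbf p_j^2+\mathbf r_j^2),\qquad V=\sum_{i<j}v(\mathbf r_{ij})\,Q_{ij}, \tag{1}
$$

where $\mathbf r_{ij}=\mathbf r_i-\mathbf r_j$. The operator $Q_{ij}$ projects onto unlike internal states, as is appropriate for cold fermions. The potential $v$ is radial and vanishes beyond a range $a\le1$. It obeys $0\le v\le g/a^2$ and $\int v=g$.

The target is the Hamiltonian of spin-polarized electrons,

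$$
H_e=H_1+\sum_{i<j}\frac{e^2}{r_{ij}},\qquad H_1=\sum_j\Big[\tfrac12\big(\mathbf p_j-\mathbf A(\mathbf r_j)\big)^2+U(\mathbf r_j)\Big]. \tag{2}
$$

Here $\mathbf A$ and $U$ are artificial potentials that can be applied equally to both states. Assume that $c_1\Lambda\le H_1\le c_2\Lambda$ for some positive constants. That holds when $\mathbf A$ grows at most linearly and $U$ lies between two positive multiples of $1+r^2$.

The additional tool is an instantaneous Raman $\pi/2$ pulse $R$, which acts on every atom as

$$
|\!\downarrow\rangle\ \mapsto\ \frac{|\!\downarrow\rangle+e^{i(\kappa\,\mathbf n\cdot\mathbf r+\varphi)}|\!\uparrow\rangle}{\sqrt2}.
$$

It gives the $\uparrow$ component a momentum $\kappa\ge1$ along the unit vector $\mathbf n$. Choose the desired charge $e$ and set

$$
\tau=\frac{g}{\pi\kappa e^2}. \tag{3}
$$

For each cycle, draw the direction $\mathbf n$, the phase $\varphi$, and a delay $s\in[0,\tau]$ uniformly and independently. Then carry out three steps:

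1. Evolve under $H_1+V$ for a time $s$.
2. Apply $R$, evolve under $\Lambda+V$ for one trap period $2\pi$, and apply $R^\dagger$.
3. Evolve under $H_1+V$ for a time $\tau-s$.

Step 2 is a closed interferometer. Without collisions it does nothing, because $e^{-2\pi i\Lambda}=1$. With them, the $\uparrow$ component of each atom sweeps along a line through the cloud and meets any atom on that line. A full sweep imprints the phase $(g/\kappa)\delta(r_\perp)$, where $r_\perp$ is the impact parameter.

Coulomb's law comes from averaging over the direction of the line:

$$
\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\delta(r\cos\vartheta)=\frac1{\pi r}. \tag{4}
$$

There are two full sweeps per period, and a pair is in unlike states with probability one-half. Each cycle should therefore add the phase $g/(\pi\kappa r)=\tau e^2/r$. The next section proves that it does.

## Electrons in a plane

Define

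$$
\mathcal L=1+\ln\frac{2\pi}{a^2},\qquad \lambda=\tfrac12 N(N-1)\,g\mathcal L,\qquad \varepsilon=Ce^2N\big(\kappa^{-1/4}+a^{1/2}\big),
$$

where $C$ is the absolute constant in box 2. Let $\mathbb E$ denote the average over the random choices.

**Theorem 1.** *Suppose that $\lambda\le\frac12$ and $\varepsilon\le c_1$. Start with all atoms in $\downarrow$, in a normalized state $\psi$ of finite energy $E=\langle\psi,H_e\psi\rangle$. After $K$ cycles, with $t=K\tau$, the atomic state $\psi_K$ satisfies*

$$
\mathbb E\,\big\|\psi_K-e^{-itH_e}\psi\big\|^2\ \le\ 4N^4\mathcal L^2\kappa g\,e^2t+\frac{3\varepsilon Et}{c_1}. \tag{5}
$$

A large kick and a short range make the second term small, and weak collisions then make the first term small. The charge $e$ is arbitrary, so the Coulomb energy need not be small compared with the cyclotron energy. The norm includes atoms that leak into $\uparrow$, and nothing is postselected. By Markov's inequality, most individual pulse sequences work.

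The proof has three parts. Its use of random steps follows the randomized product formulas of quantum computing.[13]

**Averaging one cycle.** Let $P$ project onto states with all atoms in $\downarrow$, and let $N_\uparrow$ count the atoms in $\uparrow$. Changing $\varphi$ conjugates the cycle's evolution operator by $e^{i\varphi N_\uparrow}$. Its average therefore conserves $N_\uparrow$. Since $VP=0$, the average acts on the range of $P$ as the contraction

$$
M=\mathbb E\Big[e^{-i(\tau-s)H_1}\,PR^\dagger e^{-2\pi i(\Lambda+V)}RP\,e^{-isH_1}\Big].
$$

The operator $V(\theta)=e^{i\theta\Lambda}Ve^{-i\theta\Lambda}$ is obtained from $V$ by replacing $\mathbf r_{ij}$ with

$$
\mathbf r_{ij}(\theta)=\mathbf r_{ij}\cos\theta+(\mathbf p_i-\mathbf p_j)\sin\theta .
$$

Box 1 shows that the $k$th term of the Dyson series has norm at most $\lambda^k$. Hence

$$
\Big\|e^{-2\pi i(\Lambda+V)}-1+i\int_0^{2\pi}V(\theta)\,d\theta\Big\|\le2\lambda^2. \tag{6}
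$$

After the pulse, a pair is in unlike states with probability one-half, and its momentum difference is then shifted by $\pm\kappa\mathbf n$. The sign drops out of the average over $\mathbf n$. The first-order term of the interferometer is thus $-iW$, where

$$
W=\frac12\sum_{i<j}\mathbb E_{\mathbf n}\int_0^{2\pi}v\big(\mathbf r_{ij}(\theta)+\kappa\mathbf n\sin\theta\big)\,d\theta,\qquad W\ge0,\quad\|W\|\le\lambda. \tag{7}
$$

**Repeating the cycle.** Put $H_{\rm eff}=H_1+W/\tau$. Because $s$ is uniform, $M$ lies within $2\lambda^2$ of

$$
e^{-i\tau H_1}\Big(1-\frac i\tau\int_0^\tau e^{isH_1}We^{-isH_1}\,ds\Big).
$$

That is the first-order Dyson expansion of $e^{-i\tau H_{\rm eff}}$, whose remainder is at most $\lambda^2/2$. The cycles are independent, so $\mathbb E\psi_K=M^K\psi$, and telescoping gives

$$
\big\|M^K-e^{-itH_{\rm eff}}\big\|\le\tfrac52K\lambda^2. \tag{8}
$$

**Recovering the electrons.** Box 2 establishes the quadratic-form inequality

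$$
-\varepsilon\Lambda\ \le\ H_{\rm eff}-H_e\ \le\ \varepsilon\Lambda. \tag{9}
$$

Both Hamiltonians have the form domain of $\Lambda$ and are bounded below by $c_1\Lambda$. By the min–max principle, every eigenvalue of $H_{\rm eff}$ matches the corresponding electron eigenvalue to relative accuracy $\varepsilon/c_1$.

Each evolution conserves its own energy, and $\langle\psi,H_{\rm eff}\psi\rangle\le2E$. Differentiating the overlap of the two evolving states and using equation 9 therefore gives

$$
\big|1-\langle e^{-itH_e}\psi,\,e^{-itH_{\rm eff}}\psi\rangle\big|\le\sqrt2\,\varepsilon Et/c_1.
$$

Finally, both states in equation 5 are unit vectors, so

$$
\mathbb E\|\psi_K-e^{-itH_e}\psi\|^2=2\,\mathrm{Re}\big(1-\langle e^{-itH_e}\psi,M^K\psi\rangle\big)\le5K\lambda^2+3\varepsilon Et/c_1 .
$$

Substituting $K=\pi\kappa e^2t/g$ completes the proof.

A uniform magnetic field needs no additional lasers. Take $H_1=\Lambda$ and view the final state in a frame rotated through the angle $\Omega t$. Since $L_z$ commutes with $H_e$, the same bound holds with $H_1$ replaced by $\Lambda-\Omega L_z$ in the target evolution. That operator describes a field $B=2\Omega$ and a confinement $(1-\Omega^2)r^2/2$. At $\Omega=1$ it is the Landau Hamiltonian.

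> ## BOX 1. WEAK COLLISIONS
>
> The potential is tall and narrow, so its maximum is a poor measure of its effect. The following estimate, for dimension $d=1$ or $2$, adapts the smoothing method of Kato and of Iorio and O'Carroll.[14] It is proved on the full tensor product and so also holds for fermions.
>
> For each pair $\alpha$, put $T_\alpha(\theta)=\sqrt{v(\mathbf r_\alpha(\theta))}\,Q_\alpha$. For a state $\psi$ and a square-integrable, state-valued function $f$ on $[0,2\pi]$, define
>
> $$(J_\alpha\psi)(\theta)=T_\alpha(\theta)\psi,\qquad (G_{\alpha\beta}f)(\theta)=\int_0^\theta T_\alpha(\theta)T_\beta(\theta')f(\theta')\,d\theta'.$$
>
> The $k$th Dyson term is $(-i)^k\sum J_{\alpha_1}^\dagger G_{\alpha_1\alpha_2}\cdots G_{\alpha_{k-1}\alpha_k}J_{\alpha_k}$.
>
> Suppose that $\alpha$ and $\beta$ coincide or share an atom. Then $\mathbf r_\alpha(\theta)$ and $\mathbf r_\beta(\theta')$ are canonically conjugate up to a factor $c$, with $|c|\ge|\sin(\theta-\theta')|$. Their eigenbases are related by a Fourier kernel of modulus $(2\pi|c|)^{-d/2}$. Taking the Hilbert–Schmidt norm in those variables gives
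>
> $$\|T_\alpha(\theta)T_\beta(\theta')\|\le g\,\big(2\pi|\sin(\theta-\theta')|\big)^{-d/2}.$$
>
> For $d=2$ the norm is also at most $g/a^2$. Schur's test bounds $\|G_{\alpha\beta}\|$ and $\|J_\alpha J_\alpha^\dagger\|$ by the integral of these bounds over a period. Using $\sin\theta\ge2\theta/\pi$ on $[0,\pi/2]$, that integral is at most
>
> $$\mu=g\mathcal L\quad(d=2),\qquad \mu=2\sqrt{2\pi}\,g\quad(d=1).$$
>
> For disjoint pairs, $T_\alpha(\theta)$ and $T_\beta(\theta')$ commute. The Cauchy–Schwarz inequality and $\|J_\alpha\|^2\le\mu$ give
>
> $$|\langle h,G_{\alpha\beta}f\rangle|\le\iint\|T_\beta(\theta')h(\theta)\|\,\|T_\alpha(\theta)f(\theta')\|\,d\theta\,d\theta'\le\mu\|h\|\|f\|.$$
>
> The $k$th term is therefore at most $\lambda^k$, with $\lambda=\mu N(N-1)/2$.
>
> For $d=1$ the bound does not involve the range. As $v\to g\delta$, the propagator converges strongly and the uniformly bounded first-order term converges weakly. Equation 6 then holds for a contact force too, apart from the overall sign $e^{-2\pi i\Lambda}=(-1)^N$.

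> ## BOX 2. THE INVERSE-DISTANCE LAW
>
> Fix a pair. Write the state as a function $\chi(\mathbf r)$ of its relative position, with values in the Hilbert space of the other coordinates. Let $\chi_\theta$ evolve under the relative Hamiltonian $-\nabla^2+r^2/4$, whose expectation value is $\mathcal E\ge\|\chi\|^2$. Then
>
> $$\|\nabla\chi_\theta\|^2\le\mathcal E,\qquad\|r\chi_\theta\|^2\le4\mathcal E,\qquad\|\chi_\theta-\chi\|^2\le2|\theta|\mathcal E.$$
>
> For $|\mathbf b|\le a$, let $[f]_\rho^2$ be the mean of $|f|^2$ on the circle of radius $\rho$ about $\mathbf b$. Integrating its radial derivative from $\rho$ to infinity gives
>
> $$[f]_\rho^2\le\frac{\|\nabla f\|}{\pi\rho}\,\min\Big(\|f\|,\ \frac{\|\,|\mathbf r-\mathbf b|f\|}{\rho}\Big).$$
>
> With $\lesssim$ hiding only absolute constants, it follows that
>
> $$[\chi_\theta]_\rho\lesssim\mathcal E^{1/2}\min(\rho^{-1/2},\rho^{-1}),\qquad[\chi_\theta-\chi]_\rho\lesssim\mathcal E^{1/2}|\theta|^{1/4}\rho^{-1/2}.$$
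>
> Half a period of evolution inverts $\mathbf r$, and $v$ is even, so the two half periods in equation 7 contribute equally. Substitute $\rho=\kappa|\sin\theta|$ on $|\theta|\le\pi/2$. The pair's contribution to $(\pi\kappa/g)\langle W\rangle$ becomes the average, with weight $v(\mathbf b)/g$, of
>
> $$\pi\sum_\pm\int_0^\kappa\frac{[\chi_{\pm\arcsin(\rho/\kappa)}]_\rho^2}{\sqrt{1-\rho^2/\kappa^2}}\,d\rho.$$
>
> Discarding $\rho>\kappa/2$ costs $\lesssim\mathcal E/\kappa$, and so does replacing the square root by 1 on the remaining range. Replacing the evolved state by $\chi$ costs
>
> $$\lesssim\mathcal E\int_0^\infty(\rho/\kappa)^{1/4}\rho^{-1/2}\min(\rho^{-1/2},\rho^{-1})\,d\rho\ \lesssim\ \mathcal E\kappa^{-1/4}.$$
>
> Extending the integral to infinity costs another $\lesssim\mathcal E/\kappa$. What remains is
>
> $$2\pi\int_0^\infty[\chi]_\rho^2\,d\rho=\int\frac{|\chi(\mathbf r)|^2}{|\mathbf r-\mathbf b|}\,d^2r.$$
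>
> To remove $\mathbf b$, use $\int|f|^2/r\le2\|f\|\|\nabla f\|$, which follows from a radial integration by parts. Apply it to $\chi$, to its translate, and to their difference, whose norm is at most $a\|\nabla\chi\|$. The cost of setting $\mathbf b=0$ is then $\lesssim\mathcal Ea^{1/2}$.
>
> The relative Hamiltonians of all pairs sum to at most $(N-1)\Lambda$. Since $1/\tau=e^2\pi\kappa/g$, equation 9 follows. The last inequality also shows that the Coulomb term is form-bounded by $\Lambda$.

## Landau levels in a tube

The planar scheme is slow, because each cycle adds a phase of order $g/\kappa$. If only one Landau level is wanted, large kicks are unnecessary.

The guiding center of a cyclotron orbit has two conjugate coordinates, just like a one-dimensional oscillator. Identify the $m$th oscillator state with the $m$th orbital of a Landau level. The relative oscillator quantum number of a pair then becomes its relative guiding-center angular momentum. Let $P_m^{ij}$ project onto the value $m$, which is odd for polarized fermions. An isotropic pair interaction takes the form

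$$
H_w=\sum_{i<j}\sum_mw_mP_m^{ij},
$$

where the $w_m$ are Haldane's pseudopotentials.[15] For Coulomb's law in Landau level $l$, in units of $e^2$ divided by the magnetic length, they are

$$
w_m=\int_0^\infty L_l(q^2/2)^2\,L_m(q^2)\,e^{-q^2}\,dq, \tag{10}
$$

with $L_m$ a Laguerre polynomial.

Now confine the atoms to a harmonic tube, with $v=g\delta(x)$ and $g>0$. In each cycle, wait a time $s$ uniform in $[0,2\pi]$, run the interferometer, and wait $2\pi-s$. The phase $\varphi$ is random as before. This time the size $\kappa>0$ of the kick is also drawn from a chosen distribution.

**Theorem 2.** *Suppose that $gN^2\le1/6$. For every normalized initial state with all atoms in $\downarrow$, and with $t=gK$,*

$$
\mathbb E\|\psi_K-e^{-itH_w}\psi\|^2\le32N^4gt,\qquad w_m=\int_0^\infty\mathbb E[J_0(q\kappa)]\,L_m(q^2)\,e^{-q^2/2}\,dq, \tag{11}
$$

*where $J_0$ is the Bessel function. Moreover:*

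*(a) The probability density $\kappa\,e^{-\kappa^2/2}L_l(\kappa^2/2)^2$ gives exactly the Coulomb pseudopotentials of level $l$, for every $m$.*

*(b) Given any real numbers $u_m$ for odd $m\le L$, some distribution on finitely many kick sizes gives $w_m=\alpha+\beta u_m$ for those $m$, with $\beta>0$.*

To derive equation 11, note that a collision-free cycle is the identity. The average over $s$ keeps only the part of the first-order term that is diagonal in $m$. Write the delta function as a Fourier integral, and use

$$
\langle m|e^{iqx_{ij}}|m\rangle=L_m(q^2)e^{-q^2/2},\qquad\int_0^{2\pi}e^{iq\kappa\sin\theta}d\theta=2\pi J_0(q\kappa).
$$

The one-dimensional version of equation 7 then gives $W=gH_w$. The argument for equation 8 applies unchanged, with $\lambda=\sqrt{2\pi}\,gN(N-1)<\frac12$. It bounds the mean squared error by $5K\lambda^2\le32N^4gt$.

For part (a), the Wigner function of the $l$th oscillator state has Fourier transform $f(q)=e^{-q^2/4}L_l(q^2/2)$. By Moyal's overlap formula, its autocorrelation at displacement $\kappa$ is $f(\kappa)^2/2\pi$. That planar probability density therefore has Fourier transform $f(q)^2$. Its radial density is the one in the theorem, so $\mathbb E[J_0(q\kappa)]=f(q)^2$, and equation 10 follows.

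For part (b), let $\mathbf w(\kappa)$ be the vector of pseudopotentials with odd $m\le L$ for a single kick size. We claim that $\mathbf 1=(1,\ldots,1)$ lies in the interior of the convex cone generated by those vectors. Otherwise some $\mathbf c\ne0$ would satisfy $\mathbf c\cdot\mathbf w(\kappa)\ge0\ge\mathbf c\cdot\mathbf 1$ for all $\kappa$. Put $h(q)=\sum_mc_mL_m(q^2)e^{-q^2/2}$, so that $h(0)\le0$. As $\sigma\to\infty$,

$$
\int_0^\infty\kappa\,e^{-\kappa^2/2\sigma^2}\,\mathbf c\cdot\mathbf w(\kappa)\,d\kappa=\sigma^2\int_0^\infty e^{-\sigma^2q^2/2}h(q)\,dq=\sigma\sqrt{\pi/2}\;h(0)+O(1/\sigma).
$$

The left side is nonnegative and nondecreasing in $\sigma$, so it vanishes identically. Uniqueness of the Laplace transform gives $h=0$ and hence $\mathbf c=0$, a contradiction.

Thus $\mathbf 1+\eta\mathbf u$ lies in the cone for small $\eta>0$. It is a finite positive combination of the $\mathbf w(\kappa)$, and normalizing the weights proves part (b).

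On states of total angular momentum at most $L$, the constant $\alpha$ contributes only a phase. Choose $u_1=1$, all other $u_m=0$, and $L=3N(N-1)/2$. The $1/3$ Laughlin state is then the exact ground state of $H_w$ at that angular momentum.

## Synthetic dimensions

Atoms whose spin states serve as a second coordinate[16] have a well-known drawback. Any two of them collide whenever their real positions coincide, however far apart they are along the synthetic direction. Such interactions favor crystals over quantum Hall liquids,[17] and the proposed remedies aim to make them local.[18]

An interaction that ignores one coordinate is, however, exactly the line interaction in equation 4. An isotropic trap makes the guiding centers circle, and their motion performs the angular average.

Consider atoms of spin $F$, either bosons or fermions, in a harmonic tube. Apply static Raman beams with momentum transfer $B/\sqrt F$ and a Rabi frequency equal to the trap frequency. With spin-independent collisions of strength $g\ge0$,

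$$
H=\sum_j\Big[\tfrac12\big(p_j-BF_j^z/\sqrt F\big)^2+\tfrac12x_j^2+F-F_j^x\Big]+g\sum_{i<j}\delta(x_i-x_j). \tag{12}
$$

The Holstein–Primakoff representation[19] writes $F-F^x=b^\dagger b\equiv\nu$ and

$$
y_F\equiv\frac{F^z}{\sqrt F}=\frac{\zeta b+b^\dagger\zeta}{\sqrt2},\qquad\zeta=\sqrt{\max(0,\,1-\nu/2F)}.
$$

For large $F$, $y_F$ becomes the oscillator coordinate $y=(b+b^\dagger)/\sqrt2$. The noninteracting Hamiltonian then becomes

$$
H_0=\tfrac12\sum_j\big[(p_{xj}-By_j)^2+p_{yj}^2+x_j^2+y_j^2-1\big].
$$

That is a circular quantum dot in a field $B$, written in the Landau gauge. Its mode frequencies are $\omega_\pm=\sqrt{1+B^2/4}\pm B/2$.

Let $P_L$ project onto its $N$-particle lowest-Landau-level states of angular momentum $L$, which share an energy $E_L$. If $B^2>L$, then $\omega_+>L\omega_-$, and no other states have that energy.

**Theorem 3.** *Fix $N$, $L$, and $B^2>L$. For small $g$ and large $F$, the eigenvalues of $H$ near $E_L$ are, with multiplicity, those of*

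$$
E_L+\frac g\pi\,P_L\sum_{i<j}\frac1{r_{ij}}\,P_L \tag{13}
$$

*on the range of $P_L$, up to an error $O(g^2+1/F)$.*

To prove it, let $H$ act on the full oscillator space. The added states, with some $\nu_j>2F$, are decoupled and have energy above $2F$, so they play no part near $E_L$. Put

$$
\mathcal N=\sum_j(p_j^2+x_j^2+\nu_j+1),\qquad D=H-H_0.
$$

Since $y_F^2\le2\nu+1$ and the contact force is form-bounded, $H+1$ and $H_0+1$ are comparable to $\mathcal N$, uniformly in $F$ and $g\le1$. The matrix elements of $y_F-y$ are of order $\sqrt\nu\,\min(1,\nu/F)$, which is at most $\nu/\sqrt F$. Hence

$$
\|\mathcal N^{-1/2}D\,\mathcal N^{-1}\|=O(g+F^{-1/2}).
$$

The operator $\mathcal N(H_0+1)^{-1}$ is bounded because $H_0$ is a positive-definite quadratic Hamiltonian. The resolvent identity then shows that $(H+1)^{-1}$ converges in norm to $(H_0+1)^{-1}$. Consequently the spectral projector $\Pi$ of $H$, for a small fixed window about $E_L$, has the same rank as $P_L$.

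States in the range of $P_L$ have finite moments of $\mathcal N$ of every order. On them the estimate improves to

$$
\|\mathcal N^{-1/2}DP_L\|=O(\eta),\qquad P_LDP_L=gP_L\sum_{i<j}\delta(x_{ij})P_L+O(1/F),
$$

where $\eta=g+1/F$. The reduced resolvent $G=(H-E_L)^{-1}(1-\Pi)$ obeys $\|\mathcal N^{1/2}G\mathcal N^{1/2}\|=O(1)$. Since $(H-E_L)P_L=DP_L$,

$$
(1-\Pi)P_L=GDP_L=O(\eta),
$$

$$
P_L(H-E_L)\Pi P_L=P_LDP_L-P_LDGDP_L=P_LDP_L+O(\eta^2).
$$

The map $\Pi P_L(P_L\Pi P_L)^{-1/2}$ is therefore unitary from the range of $P_L$ onto that of $\Pi$. It represents $H-E_L$ as $P_LDP_L+O(\eta^2)$.

Last, pass to the symmetric gauge, which leaves functions of position unchanged. A rotation of all the particles multiplies every state in the range of $P_L$ by the same phase. Between such states, $\delta(x_{ij})$ may be replaced by its angular average, which is $1/(\pi r_{ij})$ by equation 4. That proves the theorem.

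The Coulomb splittings dominate the error when $1/F\ll g\ll1$. There is no conflict with the crystals found earlier, because here the trap turns the cloud faster than collisions can order it. As in a rotating gas, the fractional states are lowest in energy at fixed $L$ and are excited states of the whole system.

## Applications

Much of what remains unsettled about quantum Hall matter depends on the actual form of the interaction. Landau-level mixing, for example, breaks particle–hole symmetry and influences the competition among paired states at filling $5/2$. Theorem 1 includes that mixing, with a strength set by the timing of the pulses. Theorem 2 gives the projected problem in any Landau level and allows it to be deformed into a model with a known ground state.

Galitski and colleagues suggested that controlled noise in a synthetic gauge field could imitate some effects of a dynamical one.[1] The random kicks used here act as a noisy, spin-dependent vector potential. Together with collisions, they yield the static force that photons mediate between charges.

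The results are theoretical, and their limits should be kept in view. They assume instantaneous pulses, an exactly harmonic trap, and frozen transverse motion. They do not address spontaneous emission, state preparation, or the existence of a many-body gap. The error bounds are worst-case estimates and do not certify present experimental parameters. In particular, theorem 3 is asymptotic in $F$, and its accuracy for available atomic spins has not been determined.

The two pulsed schemes also differ greatly in cost. Advancing $e^2t$ by one unit in the plane takes $\pi\kappa/g$ trap periods, or about 800 for $\kappa=25$ and $g=0.1$. One Coulomb time in the tube takes $2/g$ periods, or 20 at the same value of $g$. A few fermions in a tube would be the natural first test.
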